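\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dof}{Definition}[section]
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\rem}[1]{\medskip\noindent{\bf Remark #1:} }
\begin{document}
\title[Homogeneous special K\"ahler manifolds and Calabi Yau 3-folds]
{On the homogeneous special K\"ahler manifolds realized by families of
Calabi Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an irreducible Hodge structure of K3 type. We prove that
$H^1(E)\otimes T$, with $E$ a varying elliptic curve, occurs in the cohomology
of a family of Calabi Yau 3-folds if and only if $T$ comes from a K3 surface.
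It follows that at most 24 special K\"ahler manifolds with cubic prepotential
are realized by families, complete or not, with a point of maximally unipotent
monodromy. Twenty of them do occur. In particular,
$SL(2,\R)/SO(2)\times SO_0(2,m)/SO(2)SO(m)$ occurs exactly for $m\le 19$.
A complete family with such a point and $h^{2,1}\ge 21$, $h^{2,1}\ne 27$, has
Zariski dense monodromy. Finally, if the monodromy is Zariski dense, then all
but finitely many maximal totally geodesic subvarieties of the moduli space
are locally complex hyperbolic.
\end{abstract}
\maketitle

\section*{Introduction}
The homogeneous special K\"ahler manifolds with cubic prepotential form
infinitely many series \cite{dW-VP}. Cort\'es \cite[Rem.\ 5]{Co} asked which of
them are moduli spaces of Calabi Yau 3-folds with the Weil-Petersson metric.
In the spirit of Gross \cite{Gr} one can ask more generally which of them are
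realized by a family that need not be complete, s.\ Def.~\ref{realDef}.

Hodge theory alone excludes the manifolds which are not symmetric. This is
essentially due to Friedman and Laza \cite{F-L}. For complete families it is
part of a dichotomy found by Cecotti \cite{Ce}, s.\ also
\cite[App.\ A]{H-S-Y-Z}. What is left is an infinite series $D_0,D_1,D_2,\ldots$
and four exceptional (``magic'') spaces. All of these have arithmetic quotients
carrying an integral variation of Hodge structure of Calabi Yau type, so any
further restriction has to come from the geometry of the 3-folds. We recall
this reduction in Section \ref{symSec}.

In Section \ref{K3Sec} we find such a restriction and show that it is exact.
The Hodge structures $T$ for which $H^1(E)\otimes T$ occurs in a family of
Calabi Yau 3-folds, with $E$ varying, are precisely the transcendental Hodge
structures of projective K3 surfaces, s.\ Thm.~\ref{K3Thm}. For families with a
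point of maximally unipotent monodromy this settles the infinite series: $D_m$
is realized if and only if $m\le 19$, s.\ Thm.~\ref{mainThm}. As a consequence,
a complete family with such a point has Zariski dense monodromy whenever
$h^{2,1}\ge 21$ and $h^{2,1}\neq 27$, s.\ Cor.~\ref{monCor}.

Finally, we turn to Yau's question whether a moduli space with Zariski dense
monodromy has only finitely many maximal totally geodesic subvarieties. Hu,
Shi, Yu and Zuo \cite{H-S-Y-Z} proved this under a hypothesis on the
Kodaira-Spencer map at the boundary. Building on their work, we prove it for
3-folds, without that hypothesis, for all subvarieties which are not locally
complex hyperbolic, s.\ Thm.~\ref{YauThm}.

Neither question is answered completely. We do not decide the four magic cases
or the complex hyperbolic case of Yau's question, and we do not determine which
of $D_0,\ldots ,D_{19}$ come from complete families, s.\ Rem.\ 3 and Rem.\ 4.

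\section{Families of Calabi Yau 3-folds which realize an algebraic Lagrangean
cone}\label{symSec}
Let $V$ be the complexification of a real symplectic vector space
$(V_\R,\omega)$ of dimension $2n+2\ge 4$ and put
$\gamma(u,v)=\sqrt{-1}\,\omega(u,\bar v)$. Following \cite{Co}, a
{\bf formal moduli space} is a connected Lagrangean cone $M\subset V$ such that,
at each $u\in M$, the form $\gamma$ is positive on $u$ and has signature $(1,n)$
on $T_uM$. The function $-\log\gamma(u,u)$ is a potential for the
{\bf special K\"ahler metric} of $P(M)$. Two formal moduli spaces are
{\bf equivalent} if a real symplectic isomorphism identifies nonempty open
subcones of them.

We call $M$ {\bf algebraic} if it spans $V$ and its Zariski closure has
dimension $n+1$. Every formal moduli space with a cubic prepotential
$F=h(q^1,\ldots,q^n)/q^0$ is algebraic. Indeed, it is open in the graph of $dF$,
and it spans $V$ because nondegeneracy of the metric forces the quadrics
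$\partial h/\partial q^i$ to be linearly independent. This includes the
homogeneous examples of \cite{dW-VP} and \cite{Co}.

\medskip\noindent{\bf Example 1:}
Let $e_1,e_2$ be the standard basis of $\Q^2$ and put $e(z)=ze_1+e_2$ for $z$ in
the upper half plane $\mathcal H$. For $m\ge1$ let $Q$ be a real symmetric form
of signature $(2,m)$ and $\mathcal Q_m$ a component of
$\{[\sigma]\in P(\C^{m+2})\mid Q(\sigma,\sigma)=0,\ Q(\sigma,\bar\sigma)>0\}$.
The cones
\begin{align*}
D_m&=\{e(z)\otimes\sigma\mid z\in\mathcal H,\ [\sigma]\in\mathcal Q_m\}
 \subset\C^2\otimes\C^{m+2},\\
D_0&=\{\lambda\, e(z)^3\mid z\in\mathcal H,\ \lambda\in\C^*\}\subset S^3\C^2
\end{align*}
are formal moduli spaces with $n=m+1$. For $m\ge 1$ the cubic $h$ is the product
of a linear form and a Lorentzian quadratic form in the other $m$ variables.
The four {\bf magic cones} lie over the irreducible tube domains of rank three.
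They belong to $Sp(6,\R)$, $SU(3,3)$, $SO^*(12)$ and $E_{7(-25)}$ and have
$n=6,9,15$ and $27$, s.\ \cite{C-VP} and \cite{Gr}.

\medskip
A {\bf Calabi Yau 3-fold} is a compact K\"ahler 3-fold with holonomy $SU(3)$.
A {\bf family} is a smooth projective morphism $\mathcal X\to B$ with such
fibres $X_b$, where $B$ is smooth, connected and quasi-projective. It is
{\bf complete} if its Kodaira-Spencer map is surjective at some point. Every
Calabi Yau 3-fold is a member of a complete family, since it is unobstructed
and has $h^{2,0}=0$. A family has a {\bf point of maximally unipotent
monodromy}, briefly a {\bf MUM point}, if its pull back to some smooth algebraic
curve has at some puncture a local monodromy $\exp N$ on $H^3$, with $N$
nilpotent and $N^3\ne0$. In that case $N^3$ has rank one, because $h^{3,0}=1$,
s.\ \cite{Sch}.

\begin{dof}\label{realDef}
A family {\bf realizes} $M\subset V$ if there are a simply connected open set
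$U\subset B$ and a real symplectic embedding of $V$ into $H=H^3(X_b,\C)$,
$b\in U$, such that the lines $H^{3,0}(X_b)$, $b\in U$, form an open subset of
$P(M)$.
\end{dof}

Here the spaces $H^3(X_b,\C)$ are identified by the Gau{\ss}-Manin connection.
If $V=H$, the family is complete and $P(M)$ is locally the moduli space with its
Weil-Petersson metric. In general $P(M)$ is locally a totally geodesic
submanifold of it, cf.\ \cite[Prop.\ G]{H-S-Y-Z}.

Let $G\subset Sp(H)$ be the identity component of the Zariski closure of the
monodromy group of a family, and $\g$ its complex Lie algebra. We use the
following results of Deligne and Andr\'e, s.\ \cite{An} and
\cite[III.A]{G-G-K}.
\begin{itemize}
\item[1)] $G$ is semisimple and defined over $\Q$.
\item[2)] At each $b$ one has $\g=\oplus_j\g^j$, where
$\g^jH^{p,q}\subset H^{p+j,q-j}$.
\item[3)] The period map sends the universal cover of $B$ into one orbit of
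$G(\R)^0$.
\end{itemize}
By 2), a generator $\Omega$ of $H^{3,0}(X_b)$ is a highest weight vector for any
Borel subalgebra contained in $\oplus_{j\ge0}\g^j$. Hence it generates an
irreducible $G$-submodule of $H$.

The next proposition is a variant of the results of \cite{F-L} and \cite{Ce}
mentioned above. We include a proof of the form which we need.

\begin{prop}\label{symProp}
If a family realizes an algebraic formal moduli space $M\subset V$, then $M$ is
equivalent to some $D_m$ or to a magic cone. Moreover, $V\subset H$ is an
irreducible $G$-module and a real subvariation of Hodge structure. In the case
of $D_m$, $m\ge 1$, the image of $\g$ in $\mathfrak{gl}(V)$ is
$\mathfrak{sl}(2)\oplus\mathfrak{so}(m+2)$.
\end{prop}

\pf By analytic continuation, the Zariski closure $\overline M$ of $M$ is also
the Zariski closure of the union of the lines $H^{3,0}$ over the universal cover
of $B$. Therefore the monodromy group and $G$ preserve $\overline M$ and its
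span $V$. By 3), $P(\overline M)$ is the closure of the orbit $G[\Omega]$. This
orbit is closed, since $\Omega$ is a highest weight vector. So
$P(\overline M)=G[\Omega]$ and $V$ is the irreducible module generated by
$\Omega$. By 2) it is a Hodge substructure at every point.

Choose $b\in U$ at which $U\to P(M)$ is a submersion. Griffiths transversality
gives $\g\Omega\subset T_\Omega M\subset F^2H$, and so $\g^j\Omega=0$ for
$j\le-2$. Let $\mathfrak s$ be a simple ideal of $\g$ which acts nontrivially on
$V$. The stabilizer of $[\Omega]$ in $\mathfrak s$ is a proper parabolic
subalgebra and thus does not contain the lowest root space. That root space has
minimal degree, which must therefore be $-1$. Hence
$\mathfrak s=\mathfrak s^{-1}\oplus\mathfrak s^0\oplus\mathfrak s^1$. The Weil
operator induces a Cartan involution, so $G(\R)^0[\Omega]$ is a Hermitian
symmetric domain with compact dual $P(\overline M)$.

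As a highest weight orbit, $P(\overline M)$ has an ideal generated by quadrics.
A smooth irreducible Legendrian variety with this property which spans $P(V)$ is
a subadjoint variety \cite{Bu}: a twisted cubic, the Segre product of a line and
a quadric, or the compact dual of one of the four magic domains. The Lie algebra
of the noncompact dual determines the real structure and the symplectic form of
the irreducible module $V$ up to scalars. This gives the cones of Example 1,
cf.\ \cite{C-VP} and \cite{F-L}. $\Box$

\section{The K3 surface associated to a family with Hodge structure
$H^1(E)\otimes T$}\label{K3Sec}
A rational Hodge structure $T$ is of {\bf K3 type} if
$T_\C=T^{2,0}\oplus T^{1,1}\oplus T^{0,2}$ with $T^{2,0}=\C\sigma\neq 0$. Any
rational subspace whose complexification contains $\sigma$ is then a Hodge
substructure. For a projective K3 or abelian surface $S$ we denote by $T(S)$ the
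orthogonal complement of the divisor classes in $H^2(S,\Q)$. It is irreducible
and of K3 type, and $\dim T(S)\le21$.

\begin{thm}\label{K3Thm}
Let $T$ be an irreducible rational Hodge structure of K3 type. The following
are equivalent.
\begin{itemize}
\item[(i)] Over some smooth algebraic curve $C$ there are a family $(X_c)$ of
Calabi Yau 3-folds and a family $(E_c)$ of elliptic curves with nonconstant
$j$-invariant, such that $H^1(E_c,\Q)\otimes T$ is a subvariation of Hodge
structure of $H^3(X_c,\Q)$.
\item[(ii)] $T$ is isomorphic to $T(S)$ for a projective K3 surface $S$.
\end{itemize}
In particular, (i) implies $\dim T\le21$.
\end{thm}

\rem{1} For a Tyurin degeneration the K3 surface is part of the data, and its
relation to the limit Hodge structure is well known, s.\ \cite{D-H-T} and
\cite{H-M-W-W}. In (i) nothing is assumed about the shape of the degenerations.
We obtain the surface as a minimal log canonical centre. The use of minimal dlt
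models to study limit Hodge structures follows \cite{K-L-S-V}.

\medskip
\pf Assume (i). First we construct a variety $S$ at a pole of $j$ and show that
it is a surface. Then we compare $T(S)$ with $T$ by integrating over tubes.

After a finite base change we have a puncture of $C$ with coordinate $t$ and a
multivalued flat basis $e_1,e_2$ of $H^1(E_t,\Q)$, such that $H^{1,0}(E_t)$ is
spanned by the single valued section $e(z(t))$, where
\[ z(t)=\frac{l}{2\pi\sqrt{-1}}\log t+(\mbox{holomorphic}),\qquad l>0 .\]
By semistable reduction and the minimal model program, after a further base
change the family $(X_t)$ extends over $t=0$ to a projective family $\mathcal Y$
with the following properties: the fibre $Y_0$ is reduced, the pair
$(\mathcal Y,Y_0)$ is dlt, and $K_{\mathcal Y}$ is $\Q$-linearly trivial near
$Y_0$. The smooth fibres are not changed, s.\ \cite{Fu} and
\cite[Sec.\ 1]{K-L-S-V}.

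Let $\Omega=(\Omega_t)$ be an algebraic relative volume form for small $t\ne0$.
The divisor of $\Omega\wedge dt$ is supported on $Y_0$ and numerically trivial
on $Y_0$, so it is a multiple of $Y_0$. The multiple is an integer, since $Y_0$
is reduced. Multiplying $\Omega$ by a power of $t$, we arrange that
$\Omega\wedge dt/t$ generates $\omega_{\mathcal Y}(Y_0)$.

Let $S$ be a stratum of $Y_0$ of minimal dimension, say $\dim S=3-k$. Denote by
$S^\circ\subset S$ the dense open set where $(\mathcal Y,Y_0)$ has simple normal
crossings, and by $\sigma_S$ the iterated residue of $\Omega\wedge dt/t$ on
$S^\circ$. By adjunction \cite[Thms.\ 4.16 and 4.19]{Ko}, $S$ is normal and the
divisor of $\sigma_S$ is $-\Delta$, where $\Delta\ge0$ and $(S,\Delta)$ is klt.
The coefficients of $\Delta$ are integers smaller than one, so $\Delta=0$. Thus
$S$ is klt with trivial canonical sheaf, and hence has canonical singularities.

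Since $h^{3,0}=1$, we can write
\begin{equation}\label{fEqu}
[\Omega_t]=f(t)\,e(z(t))\otimes\sigma ,
\end{equation}
where $f$ is holomorphic and nowhere zero on a punctured disc.

\begin{lemma}\label{kLemma}
$k=1$, and $f$ extends holomorphically to $t=0$ with $f(0)\ne0$.
\end{lemma}

\pf We estimate the volume $\gamma(\Omega_t,\Omega_t)$ in two ways. Take a log
resolution of $(\mathcal Y,Y_0)$ which is an isomorphism over the simple normal
crossing locus. Since the pair is dlt, $\Omega\wedge dt/t$ has no pole along the
exceptional divisors. It has simple poles along the strict transforms of the
components of $Y_0$, and the largest number of these through one point is $k+1$.
Integration in normal crossing coordinates gives
\[ \gamma(\Omega_t,\Omega_t)\asymp|\log|t||^{k},\]
s.\ \cite[Thm.\ A]{B-J}.

On the other hand, $\gamma$ is a constant Hermitian form on $\C^2\otimes\sigma$.
Its signature is $(1,1)$, because $e(z)\otimes\sigma$ and
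$\overline{e(z)}\otimes\sigma$ have types $(3,0)$ and $(2,1)$. It is invariant
under the unipotent monodromy, so its value on $e(z)\otimes\sigma$ is
$a\,{\rm Im}\,z+a'$ with $a\ne0$. By (\ref{fEqu}),
\[ \gamma(\Omega_t,\Omega_t)\asymp|f(t)|^2\,|\log|t|| .\]
Therefore $|f|^2\asymp|\log|t||^{k-1}$. Both $f$ and $1/f$ grow at most like a
power of the logarithm, so both are holomorphic at $0$. This forces $k=1$.
$\Box$

\medskip
By the lemma, the minimal resolution $\tilde S$ of $S$ is a projective surface
with trivial canonical bundle, i.e.\ a K3 or an abelian surface. The kernel of
$H^2(\tilde S,\Q)\to H^2(S^\circ,\Q)$ is spanned by divisor classes. So we can
regard $T(\tilde S)$ as a Hodge substructure of $H^2(S^\circ,\Q)$, and
$0\ne[\sigma_S]\in T(\tilde S)_\C$.

Near a point of $S^\circ$ there are coordinates $x,y,w_1,w_2$ in which
\[ t=xy,\qquad \Omega=g\,\frac{dx}{x}\wedge dw_1\wedge dw_2,\qquad
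\sigma_S=\pm g|_{x=y=0}\,dw_1\wedge dw_2 .\]
For small $t>0$, a 2-cycle $\delta$ in $S^\circ$ therefore has a {\bf tube}
$\delta_t\subset X_t$, which is fibred over $\delta$ by the vanishing circles
$|x|=|y|$. With a suitable orientation,
\begin{equation}\label{tubeEqu}
\lim_{t\to0}\int_{\delta_t}\Omega_t=2\pi\sqrt{-1}\int_\delta\sigma_S .
\end{equation}
Let $r:H^3(X_t,\Q)\to H^2(S^\circ,\Q)$ be the transpose of
$\delta\mapsto\delta_t$, and put $r_i(v)=r(e_i\otimes v)$ for $v\in T$. These
maps do not depend on $t$. By (\ref{fEqu}) and (\ref{tubeEqu}),
\[ f(t)\,\big(z(t)\,r_1(\sigma)+r_2(\sigma)\big)\;\longrightarrow\;
2\pi\sqrt{-1}\,[\sigma_S]. \]
Since $f(0)\neq0$ and $z(t)\to\infty$, we get $r_1(\sigma)=0$, and $r_2(\sigma)$
is a nonzero multiple of $[\sigma_S]$. The rational subspaces $\ker r_1$ and
$r_2^{-1}(T(\tilde S))$ both have complexifications containing $\sigma$. As $T$
is irreducible, $r_1=0$ and $r_2$ maps $T$ into $T(\tilde S)$.

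In terms of the complex $R\psi\Q$ of nearby cycles, $r$ is the composition
\[ H^3(Y_0,R\psi\Q)\to H^3(S^\circ,R\psi\Q)\to
H^2(S^\circ,R^1\psi\Q)=H^2(S^\circ,\Q)(-1). \]
These are morphisms of mixed Hodge structures, the first term carrying the limit
mixed Hodge structure \cite{Sa}. In the limit of $H^1(E_t)\otimes T$, the
quotient by $e_1\otimes T$ is $T(-1)$. Hence $r_2:T\to T(\tilde S)$ is a nonzero
morphism of irreducible Hodge structures, and so an isomorphism. If $\tilde S$
is abelian, we replace it by its Kummer surface. This proves (ii).

Now assume (ii). Let $2d$ be the square of a primitive ample class on $S$. Then
$T(S)$ embeds isometrically into the rational quadratic space
\[ \Lambda_d=\langle-2d\rangle\oplus U^2\oplus E_8(-1)^2 ,\]
where $U$ denotes the hyperbolic plane. Over $\Q$ we have $U(d)\cong U$ and, by
the four squares theorem, $E_8(d)\cong\langle1\rangle^8\cong E_8$. So
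multiplying the form by $d$ turns $\Lambda_d$ into $\Lambda_1$. By surjectivity
of the period map there is a K3 surface $S'$ with $T(S')\cong T$ as Hodge
structures and with a divisor class of square $2$. Using the Weyl group we can
take this class to be nef. It then exhibits $S'$ either as a generically two to
one cover of the plane, or as an elliptic surface with a section,
s.\ \cite[Ch.\ 2, 7 and 8]{Hu}. In both cases $S'$ has an involution $\iota$
with rational quotient. Such an involution has fixed points and acts by $-1$ on
$T(S')$.

For any elliptic curve $E$, the crepant resolution of $(S'\times E)/(\iota,-1)$
is a simply connected Calabi Yau 3-fold, as shown by Borcea \cite{Bor} and
Voisin \cite{Vo}. Its third cohomology contains $H^1(E)\otimes T(S')$. Letting
$E$ run through the Legendre family gives (i). $\Box$

\rem{2} The primitive cohomology of a very general cubic 4-fold is, after a Tate
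twist, irreducible of K3 type and of dimension $22$. Its product with $H^1(E)$
is thus a variation of Calabi Yau type of geometric origin which occurs in no
family of Calabi Yau 3-folds.

\section{Classification of the cones realized by families with maximally
unipotent monodromy}\label{mainSec}

\begin{thm}\label{mainThm}
Let $M$ be an algebraic formal moduli space, e.g.\ one with cubic prepotential.
If $M$ is realized by a family of Calabi Yau 3-folds with a MUM point, then $M$
is equivalent to one of $D_0,D_1,\ldots,D_{19}$ or to one of the four magic
cones. Conversely, each of $D_0,D_1,\ldots,D_{19}$ is realized by such a family.
\end{thm}

\pf For the first statement, by Prop.~\ref{symProp} we have to exclude $D_m$
with $m\ge20$. Suppose that $\mathcal X\to B$ realizes it, and let $N$ be the
logarithm of the monodromy at a MUM point. It is a rational element of $\g$.

We first determine the rational structure of $V$. The symplectic complement of
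$V$ in $H$ is a polarized variation of Hodge structure of types $(2,1)$ and
$(1,2)$, so $N^2$ vanishes on it \cite{Sch}. Hence the rational line
${\rm im}\,N^3$ lies in $V$. It generates the irreducible $G$-module $V$, and so
$V$ is defined over $\Q$.

The simple ideals $\mathfrak{sl}(2)$ and $\mathfrak{so}(m+2)$ of the image of
$\g$ are not isomorphic, so each is defined over $\Q$. Accordingly
$N|V=N_1+N_2$, with $N_1$ and $N_2$ rational and nilpotent. If $N_1$ were zero,
then $N^3|V=1\otimes N_2^3$ would have even rank. So $N_1\neq0$, and the first
ideal is the split form $\mathfrak{sl}(2,\Q)$. It follows that
\[ V_\Q=\Q^2\otimes T, \]
where $T$ is a rational quadratic space of signature $(2,m)$. At a point where
$H^{3,0}=\C\, e(z)\otimes\sigma$, the space $F^2V$ is the tangent space of
$D_m$. Thus the Hodge structure of $V$ is $H^1(E_z)\otimes T_\sigma$, where
$E_z$ is the elliptic curve of period $z$ and $T_\sigma$ is the polarized Hodge
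structure of K3 type on $T$ with $T^{2,0}=\C\sigma$.

Choose torsion free congruence subgroups $\Gamma_1\subset SL(2,\Z)$ and
$\Gamma_2\subset SO(T)$, the latter preserving $\mathcal Q_m$. The monodromy
group preserves a lattice. After a finite \'etale cover of $B$ it therefore acts
on $V$ through $\Gamma_1\times\Gamma_2$. We obtain period maps
\[ \varphi_1:B\to\Gamma_1\backslash\mathcal H,\qquad
\varphi_2:B\to\Gamma_2\backslash\mathcal Q_m ,\]
which are algebraic by Borel's theorem \cite{Bo}. By Def.~\ref{realDef} the map
$(\varphi_1,\varphi_2)$ is dominant.

For very general $[\sigma]\in\mathcal Q_m$ the Hodge structure $T_\sigma$ is
irreducible, and the fibre of $\varphi_2$ over $[\sigma]$ contains a curve on
which $\varphi_1$ is not constant. Since $\Gamma_2$ acts freely on
$\mathcal Q_m$, the factor $T_\sigma$ is a constant variation along this curve.
So its normalization satisfies condition (i) of Thm.~\ref{K3Thm}. We conclude
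that $m+2\le21$, a contradiction.

For the converse, consider the double planes $S$ branched over smooth sextics.
Their primitive rational cohomology $\Lambda_1$ has signature $(2,19)$, and the
period map from the space of smooth sextics to $\mathcal Q_{19}$ is a local
submersion. Points of Picard number $20$ are dense. Fix one, and let
$T_0\subset\Lambda_1$ be its transcendental plane. Choose rational subspaces
\[ T_0\subset T_1\subset\cdots\subset T_{19}=\Lambda_1,\qquad\dim T_m=m+2,\]
such that $T_1$ contains a nonzero isotropic vector. Since $T_0^\perp$ is
negative definite, $T_m$ has signature $(2,m)$.

The condition $H^{2,0}(S)\subset T_m\otimes\C$ defines a smooth branch of an
algebraic Noether-Lefschetz locus. Let $B_m$ be the normalization of the
component containing this branch. It is smooth, its period map to the domain
$\mathcal Q_m$ of $T_m$ is a local submersion, and for $m\geq 1$ there is a
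natural map $B_1\to B_m$. Let $L$ be the base of the Legendre family. The
Borcea-Voisin 3-folds of $S$ and $E$ form a family over $B_m\times L$ with
$H^{3,0}=H^{1,0}(E)\otimes H^{2,0}(S)$. This family realizes $D_m$ for
$1\le m\le19$.

Being isotropic, $T_1$ is similar to $S^2\Q^2$. So on $B_1$ the line
$H^{2,0}(S)$ is spanned by $e(z')^2$, and $z'$ defines a dominant map from $B_1$
to a modular curve. The equation $z=z'$ defines a modular correspondence.
Choose a smooth curve $C\to B_1\times L$ which dominates it. Along $C$ the line
$H^{3,0}$ is spanned by $e(z)^3$, so the family over $C$ realizes $D_0$.

Consider a puncture of $C$ over a cusp. After a base change, the monodromy on
$H^1(E)\otimes T_1$ has logarithm $N=N_1\otimes1+1\otimes N_2$, with $N_1\ne0$
and $N_2^2\ne0$. Hence $N^3=3N_1\otimes N_2^2\ne0$. This is a MUM point for the
family over $C$, and thereby for all the families over $B_m\times L$. $\Box$

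\medskip
For complete families we can drop the assumption that the cone is algebraic.

\begin{cor}\label{monCor}
Consider a complete family of Calabi Yau 3-folds with a MUM point, and assume
that $n=h^{2,1}\ge21$ and $n\ne27$. Then:
\begin{itemize}
\item[(i)] The monodromy group is Zariski dense in $Sp(H)$.
\item[(ii)] No open subset of the moduli space is isomorphic, as a K\"ahler
manifold, to an open subset of a special K\"ahler manifold with cubic
prepotential.
\item[(iii)] The Hodge conjecture holds for all powers of a very general member.
\end{itemize}
\end{cor}

\pf (i) Let $M_X\subset H$ be the germ of the cone of periods at a point where
the Kodaira-Spencer map is surjective. By 3) of Section \ref{symSec}, the
irreducible module $W$ generated by $\Omega$ contains $T_\Omega M_X=F^2H$. Hence
$W^\perp\subset F^2H\subset W$. If $W\ne H$, irreducibility gives
$W=W^\perp=F^2H$. Then $H=W\oplus\overline W$ and $N^3$ has even rank, which is
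impossible. So $H$ is irreducible. Let $\lambda$ be its highest weight.

Suppose that $\omega(\Omega,\g\Omega)=0$. Then $\omega(u,du)$ vanishes on the
cone $G\Omega$, which is therefore isotropic. It contains the Lagrangean cone
$M_X$, so $M_X$ is algebraic. By Thm.~\ref{mainThm} we get $n\le20$ or $n=27$,
contrary to our assumption.

Hence $\omega(\Omega,\xi\Omega)\neq0$ for some root vector $\xi$, and $2\lambda$
is a root. This happens only for the standard representation of a symplectic
Lie algebra. So $G=Sp(H)$.

(ii) Let $\Omega(x)$ and $u(x)$ be local holomorphic sections of $M_X$ and of a
cubic cone which give the same metric. Polarizing the potentials, we find a
nowhere vanishing holomorphic function $f$ with
\[ \gamma(\Omega(x),\Omega(y))=f(x)\overline{f(y)}\,\gamma(u(x),u(y)).\]
As $y$ varies, the left hand sides span the space of components of $\Omega(x)$,
and the right hand sides span that of $f(x)u(x)$. So $M_X$ is a linear image of
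the cubic cone, and its Zariski closure is a proper subset of $H$. This closure
is $G$-invariant, in contradiction to (i).

(iii) The even cohomology of a Calabi Yau 3-fold $X$ is spanned by algebraic
classes, and $H^1=H^5=0$. Hence the component of the diagonal in $H^3\otimes H^3$
is algebraic. For very general $X$, all Hodge classes in the tensor powers of
$H^3$ are $G$-invariant. By (i) and the first fundamental theorem of invariant
theory they are generated by that component. $\Box$

\rem{3} The cones $D_1,\ldots,D_9$ are realized by complete families, namely by
the Borcea-Voisin 3-folds of involutions whose fixed curves are all rational,
s.\ \cite{Ro}. We leave open whether this is possible for $D_0$ and for
$D_{10},\ldots,D_{19}$. A noncomplete family with local model
$\mathcal H\times\mathcal Q_{17}$ appears in \cite{H-S-Y-Z}.

The MUM point was used in Thm.~\ref{mainThm} only to see that $V$ is rational
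and that the factor $\mathfrak{sl}(2)$ is split. For a complete family with $m$
odd both facts are automatic, because a rational vector space of dimension
$2m+4$ is then not a module over a quaternion division algebra. The nonsplit
forms with $m$ even have no cusp in the direction of $\mathcal H$, and our
method does not apply to them.

\section{Maximal totally geodesic subvarieties of the moduli space}
Let $\mathcal M$ be a component of the moduli space of polarized Calabi Yau
3-folds with level structure. It is smooth and quasi-projective and carries a
complete family. Assume that $\dim\mathcal M\ge2$ and $G=Sp(H)$, as is the case
under the hypotheses of Cor.~\ref{monCor}.

A {\bf geodesic locus} is an irreducible closed algebraic subvariety
$Z\subsetneq\mathcal M$ of positive dimension whose smooth part is totally
geodesic for the Weil-Petersson metric. It is {\bf maximal} if it is contained
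in no other geodesic locus. For any irreducible subvariety $Z$, let
$W_Z\subset H$ be the span of the lines $H^{3,0}$ along a germ of $Z$ at a
smooth point. We call $Z$ {\bf linear} if $W_Z\subset F^2H$. We need the
following results of \cite{H-S-Y-Z} (Prop.\ G, Lemmas 2.2 and 2.3, Thm.\ D).
\begin{itemize}
\item[(a)] $W_Z$ is a complex subvariation of Hodge structure with
$\dim W_Z^{2,1}\ge\dim Z$. Equality holds if and only if the smooth part of $Z$
is totally geodesic.
\item[(b)] Near a smooth point, a geodesic locus $Z$ coincides with the set
where $H^{3,0}\subset W_Z$.
\item[(c)] The maximal geodesic loci have bounded degree in a projective
compactification of $\mathcal M$.
\end{itemize}
By (a), a linear geodesic locus $Z$ is locally an open subset of $P(W_Z)$, where
$\gamma|W_Z$ has signature $(1,\dim Z)$. So it is locally a complex hyperbolic
space.

\begin{thm}\label{YauThm}
All but finitely many maximal geodesic loci of $\mathcal M$ are linear.
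\end{thm}

\pf Suppose not. By (c), infinitely many nonlinear maximal loci lie in one Chow
variety. They are Zariski dense in some smooth irreducible locally closed
subvariety $A$ of it, with $\dim A>0$. After shrinking $A$, there is a dense
open subset $\mathcal Z$ of the universal family such that $\mathcal Z\to A$ is
smooth and topologically locally trivial, with connected fibres
$Z_a\subset\mathcal M$. Fix $a_0\in A$ such that the closure $Z$ of $Z_{a_0}$ is
a nonlinear maximal locus. The closure $Y$ of the image of $\mathcal Z$ is
irreducible, contains $Z$, and has $\dim Y>\dim Z$. We show that $Y$ is a
geodesic locus, contradicting the maximality of $Z$.

For $a$ near $a_0$, the representation $H$ of $\pi_1(Z_a)$ does not depend on
$a$. By Deligne's theorem \cite[1.13]{De}, each isotypic component has the form
$R\otimes K$, where $R$ is an irreducible complex variation of Hodge structure
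on $Z_a$ and $K$ is a complex Hodge structure which is constant along $Z_a$.
Since $h^{3,0}=1$, along $Z_a$ the line $H^{3,0}$ lies in $R\otimes\kappa_a$,
for one such component $W=R\otimes K$ and one line $\kappa_a\subset K$. By
continuity $W$ is independent of $a$. Moreover $W_Z=R\otimes\kappa_{a_0}$. If
$\dim K=1$, then (b) gives $Y=Z$, which is false. So $\dim K\ge2$.

At a point of $Z_{a_0}$ write the Hodge decompositions as $R=\oplus_{i\ge0}R_i$
and $K=\oplus_{j\ge0}K_j$, where $R_i\otimes K_j$ has type $(3-i-j,i+j)$. Then
$\dim R_0=\dim K_0=1$, and $\dim R_1=\dim Z$ by (a). As $Z$ is not linear,
$R_i\ne0$ for some $i\ge2$. As $\dim K\ge2$, also $K_j\ne0$ for some $j\ge1$.
For any such pair $i+j\le3$, so $i=2$ and $j=1$. Since
$R_2\otimes K_1\subset H^{0,3}$, we get $\dim K_1=1$. Therefore
\[ \dim W^{2,1}=\dim R_1+\dim K_1=\dim Z+1 .\]
The space $W$ is a Hodge substructure at all nearby points of $\mathcal Z$, so
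its Hodge numbers are locally constant. Among these points choose one at which
$\mathcal Z\to Y$ is a submersion onto the smooth part of $Y$. There
$W_Y\subset W$, and hence
\[ \dim W_Y^{2,1}\le\dim Z+1\le\dim Y .\]
By (a), the smooth part of $Y$ is totally geodesic.

It remains to see that $Y\ne\mathcal M$. Otherwise the cone of periods of
$\mathcal M$ would lie in the set of decomposable tensors of $R\otimes K$. This
is a proper algebraic subset of $H$, since $\dim R\ge2$ and $\dim K\ge2$. But
the Zariski closure of the cone of periods is invariant under $G=Sp(H)$, and so
equals $H$. $\Box$

\rem{4} The tensor decomposition is the usual tool for nonrigid families. It is
used in \cite[Sec.\ 5]{H-S-Y-Z} to produce geodesic loci, assuming an
unobstructedness conjecture. For nonlinear $Z$ the equality $h^{0,3}=1$ makes
that assumption unnecessary. For linear $Z$ the space $K_1$ can have dimension
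greater than one, and we do not know whether all its directions come from
deformations of $Z$. For 3-folds this is the only case of Yau's question which
remains.

\end{document}
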